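\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
  \lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}
\def\indP{\ind^{P}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\SU}[1]{\mathrm{SU}(#1)}
\newcommand{\td}[1]{\mathrm{trdeg}(#1)}
\newcommand{\B}[1]{B_P(#1)}
\newcommand{\eq}{^{\mathrm{eq}}}
\newcommand{\tP}[1]{\mathrm{tp}_{L_P}(#1)}
\newcommand{\acl}[1]{\mathrm{acl}(#1)}
\newcommand{\aclP}[1]{\mathrm{acl}_P(#1)}
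\newcommand{\dclP}[1]{\mathrm{dcl}_P(#1)}
\newcommand{\aeq}[1]{\mathrm{acl}^{\mathrm{eq}}_P(#1)}
\newcommand{\deq}[1]{\mathrm{dcl}^{\mathrm{eq}}_P(#1)}
\newcommand{\R}[1]{\mathrm{gR}(#1)}
\newcommand{\code}[1]{\lceil #1\rceil}

\title[Geometric Rank as a Difference of SU-Ranks]
{Geometric Rank as a Difference of SU-Ranks in Proper Pairs of ACF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T_P$ be the theory of proper pairs of algebraically closed fields of a
given characteristic. Using Pillay's description of the imaginaries of $T_P$,
Zhu defined their geometric rank and proved that it characterizes forking in
$T_P\eq$.

We give a short proof of this theorem. The geometric rank of an imaginary $e$
over $C$ equals $\SU{a/C}-\SU{a/eC}$ for any real tuple $a$ over which $e$ is
algebraic, and the theorem follows by choosing $a$ independently. We also give
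short proofs of Zhu's homogeny theorem and explicit forking criterion, neither
of which is needed for the argument.
\end{abstract}

\maketitle

\section*{Introduction}
The theory $T_P$ of proper pairs $(M,P)$ of algebraically closed fields (ACF) is
$\omega$-stable. On real tuples, its SU-rank is computed by two transcendence
degrees, and is therefore additive.

Additivity fails for imaginaries. If $a$ is generic and $e$ is the coset $a+P$,
then $\SU a=\omega$ and $\SU{a/e}=1$. An additive rank would have to give $e$
the value $\omega-1$, whereas $\SU e=\omega$.

Pillay \cite{Pil07} showed that, up to interalgebraicity, each imaginary is the
code $\code{G*a}$ of a generic orbit of an algebraic group $G$ in $P$. Zhu
\cite{Zhu26a} calls such codes imaginaries of \emph{Pillay form}, and proves
that they determine the group up to isogeny.

\begin{maintheorem}[Zhu]\label{T:A}
Suppose that $\alpha=\code{G*a}$ and $\beta=\code{H*b}$ have Pillay form, and
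let $S\subset G\times H$ be the stabilizer of $\tP{ab/(ab)^c}$. If
$\beta\in\aeq\alpha$, then $S$ is a definable homogeny from $G$ to $H$. If also
$\alpha\in\aeq\beta$, then $S$ is an isogeny.
\end{maintheorem}

Zhu then defines the \emph{geometric rank} of an imaginary $e$ interalgebraic
with $\code{G*a}$ as
\[
\R e=\omega\cdot\td{a/P}+\td{a^c}-\dim G,
\]
where $a^c$ is the canonical base of $a$ over $P$, and puts
$\R{e/f}=\R{ef}-\R f$. The main result of \cite{Zhu26a} is that this rank
detects forking. (See \cite{Zhu26b} for a reduction of forking in pairs of
pseudofinite fields to this setting.)

\begin{maintheorem}[Zhu]\label{T:B}
For all finite tuples $e_1,e_2,e_3$ from $(M,P)\eq$,
\[
\R{e_1/e_2e_3}\leq\R{e_1/e_2},
\]
with equality if and only if $e_1\indP_{e_2}e_3$.
\end{maintheorem}

The proof in \cite{Zhu26a} uses Theorem~\ref{T:A} to show that the rank is well
defined. It then constructs torsors describing $e_1e_2$, $e_2e_3$ and
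$e_1e_2e_3$, and computes the dimension of the last group by means of a double
coset. Finally it shows that equality of ranks and independence are each
equivalent to an explicit condition \eqref{eq:star}.

In this article, we replace all these steps by the identity
\[
\R{e/C}=\SU{a/C}-\SU{a/eC}\qquad(a\text{ real},\ e\in\aeq a).
\]
The right-hand side does not depend on $a$, by additivity for real tuples. For
$e=\code{G*a}$ and $C=\emptyset$, it is Zhu's formula term by term. And if
$C\subset D$ and we choose $a\indP_{eC}D$, then
\[
\R{e/C}-\R{e/D}=\SU{a/C}-\SU{a/D},
\]
from which Theorem~\ref{T:B} is immediate. Pillay's theorem is needed only
because the definition of $\mathrm{gR}$ refers to it.

Extending a dimension to imaginaries by such a difference is a known device.
Gagelman \cite{Gag05} used it for algebraic dimension in theories with exchange;
see also \cite[Section 2]{Joh22}. Choosing an independent representative is
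equally standard. Our observation is that this device, applied to the SU-rank of
$T_P$, produces exactly the geometric rank.

There are three sections. The first recalls the known facts about real tuples.
The second recalls Pillay form and proves Theorem~\ref{T:A}. The third proves
Theorem~\ref{T:B}, without using Theorem~\ref{T:A}, and then recovers the
criterion \eqref{eq:star} and the other properties of the rank.

\section{Preliminaries}
Let $L$ be the language of rings and $L_P=L\cup\{P\}$. Fix a characteristic. The
complete theory $T_P$ says that the universe is an algebraically closed field
and that $P$ is a proper algebraically closed subfield. We work in a monster
model $(M,P)$. Tuples are finite, and parameter sets other than $P$ are small.
By saturation, for every $C\subset M$, the transcendence degrees of $P$ over $C$
and of $M$ over $CP$ are infinite.

\subsection{Notation}
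The symbols $\mathrm{acl}$, $\mathrm{trdeg}$ and $\ind$ refer to the pure field
$M$, while $\mathrm{acl}_P$, $\mathrm{dcl}_P$, $\indP$ and $\mathrm{SU}$ refer
to the pair. The code of a definable set $X$ is $\code X$.

For $A\subset M$, let $A^c\subset P$ be the canonical base of the $L$-type of
$A$ over $P$. For a tuple $a$, we take $a^c$ to be a tuple coding the Zariski
locus of $a$ over $P$; it lies in $\dclP a$. For $C\subset(M,P)\eq$, put
$\B C:=\aeq C\cap P$.

\subsection{Properties of $T_P$}
We use the following standard results; (3) is \cite[Proposition 7.3]{BPV03}.

\begin{fact}[\cite{Poi83,BPV03,PV04}]\label{F:pairs}
Let $a$ be a real tuple and $C\subset D\subset M$.
\begin{enumerate}
\item $T_P$ is $\omega$-stable, and $P$ is stably embedded as a pure field.
\item $\aclP C=\acl{CC^c}$.
\item $a\indP_CD$ if and only if $a\ind_{CP}D$ and $\B{aC}\ind_{\B C}\B D$.
\end{enumerate}
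\end{fact}

By (2), for real $C$ we have $\B C=\acl{C^c}$. This is the least algebraically
closed field $k\subset P$ with $C\ind_kP$.

\begin{lemma}\label{L:base}
If $A,C,D\subset M$ and $A\ind_{CP}D$, then
$\B{ACD}=\acl{\B{AC}\B{CD}}$. In particular, $\B{Ad}=\acl{\B Ad}$ for tuples
$d$ from $P$.
\end{lemma}
\begin{proof}
Let $k=\acl{\B{AC}\B{CD}}\subset\B{ACD}$. From $A\ind_{Ck}P$ and $A\ind_{CP}D$
we get $A\ind_{CDk}P$. Since $CD\ind_kP$, it follows that $ACD\ind_kP$.
\end{proof}

\subsection{SU-Rank of Real Tuples}
The next formula is due to Poizat \cite{Poi01}; see \cite[Section 5]{MPZ23}. It
is quoted over models in \cite[Fact 1.2]{Zhu26a}. For completeness, we prove it
over arbitrary real sets.

\begin{prop}\label{P:real}
For every real tuple $a$ and every $C\subset M$,
\[
\SU{a/C}=\omega\cdot\td{a/CP}+\td{\B{aC}/\B C}.
\]
\end{prop}
\begin{proof}
Write the right-hand side as $\omega\cdot n+m$. Here $m$ is finite: some tuple
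$d$ from $P$ satisfies $a\ind_{Cd}P$, and then $\B{aC}\subset\acl{\B Cd}$.

Suppose that $C\subset D\subset M$ and that $\tP{a/D}$ forks over $C$. On
passing from $C$ to $D$, either $n$ drops, or $a\ind_{CP}D$. In the second case
$m$ becomes $\td{\B{aC}/\B D}$ by Lemma~\ref{L:base}, and so drops by
Fact~\ref{F:pairs}(3). By induction, $\SU{a/C}\leq\omega\cdot n+m$.

For the converse we use the Lascar inequality
$\SU{xy/C}\geq\SU{x/yC}+\SU{y/C}$. Let $A\subset M$. If $p_1,\dots,p_k\in P$ are
algebraically independent over $\B A$, then $p_i\notin\aclP{Ap_{<i}}$ by
Lemma~\ref{L:base}, so $\SU{p_1\dots p_k/A}\geq k$. If $s$ is transcendental
over $AP$, then $\SU{s/A}\geq\omega$. Indeed, take $p_1,\dots,p_k\in P$
algebraically independent over $\B{As}$. The element $\sum_{i=1}^kp_is^i$ is
conjugate to $s$ under a field automorphism fixing $AP$, and is
$L_P$-interdefinable with $p_1\dots p_k$ over $s$. Thus $\SU{s/A}\geq k$ for
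all $k$.

Now let $t$ be a transcendence basis of $a$ over $CP$, chosen among its
coordinates, and let $d$ be one of $\B{aC}$ over $\B C$. Both lie in
$\aclP{aC}$, so $\SU{a/C}\geq\SU{t/dC}+\SU{d/C}\geq\omega\cdot n+m$.
\end{proof}

Let $\Lambda$ be the group $\mathbb Z^2$ with the lexicographic order, and write
$\omega\cdot n+z$ for $(n,z)$. We regard the ordinals below $\omega^2$ as
elements of $\Lambda$. \emph{From now on, ranks are added and subtracted in
$\Lambda$.}

\begin{cor}\label{C:add}
For real tuples $a,b$ and $C\subset(M,P)\eq$, the following ranks lie below
$\omega^2$ and satisfy
\[
\SU{ab/C}=\SU{a/bC}+\SU{b/C}.
\]
\end{cor}
\begin{proof}
For real $C$, both transcendence degrees in Proposition~\ref{P:real} are
additive in towers. In general, take a real set $C'$ with $C\subset\deq{C'}$.
After conjugating it over $C$, we may assume $C'\indP_Cab$. Replacing $C$ by
$C'$ then changes none of the three ranks.
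\end{proof}

\section{Pillay Form and the Associated Groups}
In this section, we compute the rank of a point of an orbit over the code of the
orbit. This is all that Theorem~\ref{T:B} requires. We then prove
Theorem~\ref{T:A}.

\begin{defi}
Let $a$ be a real tuple with locus $V$ over $P$. Suppose that a connected
algebraic group acts rationally on $V$, the group and the action being defined
over $a^c$. Suppose also that its group $G$ of $P$-points acts freely on the set
of points of $V$ generic over $P$. Then the imaginary $\code{G*a}$ is of
\textbf{Pillay form}.
\end{defi}

In \cite[Definition 2.2]{Zhu26a} these data are spread out in a family, so as to
obtain a sort. We will not need the family.

\begin{fact}[{\cite{Pil07}, as formulated in \cite[2.4 and 2.5]{Zhu26a}}]
\label{F:Pillay}
Each element of $(M,P)\eq$ is interalgebraic with an imaginary of Pillay form.
\end{fact}

Let $\Gamma$ be the group of field automorphisms of $M$ that fix $P$ pointwise.
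These are automorphisms of the pair, and they commute with the action of $G$.
Two tuples with the same locus over $P$ are conjugate under $\Gamma$.

\begin{lemma}\label{L:orbit}
Let $e=\code X$ be of Pillay form, with $X=G*a$, and let $x\in X$. Then
$e\in\deq x$ and $\SU{x/e}=\dim G$.
\end{lemma}
\begin{proof}
All points of $X$ have locus $V$ over $P$. Hence $a^c\in\dclP x$, and $X=G*x$ is
definable over $x$. Moreover, any two points of $X$ are conjugate under an
element of $\Gamma$, which necessarily preserves $X$. So $X$ is the set of
realizations of $\tP{x/e}$, and $\SU{x/e}=\SU X$. Finally, $g\mapsto g*x$ is a
definable bijection from $G$ to $X$, so $\SU X=\SU G=\dim G$.
\end{proof}

\begin{defi}
A subgroup $S\leq G\times H$ is a \textbf{homogeny} from $G$ to $H$ if its
projection to $G$ has finite index and $\{h\mid(1,h)\in S\}$ is finite. It is an
\textbf{isogeny} if the same also holds with $G$ and $H$ exchanged.
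\end{defi}

We check the same two finiteness conditions as in \cite{Zhu26a}, using $\Gamma$
for the first and Lemma~\ref{L:orbit} for the second.

\begin{proof}[Proof of Theorem~\ref{T:A}]
By definition, $(g,h)\in S$ if $(g*a,h*b)$ realizes $\tP{ab/(ab)^c}$. Let $W$ be
the locus of $ab$ over $P$. Since $(g*a,h*b)$ and $(a,b)$ have the same
transcendence degree over $P$,
\[
(g,h)\in S\iff(g*a,h*b)\in W\iff(g*a,h*b)\in\Gamma\cdot(a,b).
\]
In particular, $S$ is definable.

Let $\Gamma_\alpha$ and $\Gamma_\beta$ be the stabilizers of $\alpha$ and
$\beta$ in $\Gamma$. The equations $\sigma(a)=\chi(\sigma)*a$ and
$\sigma(b)=\psi(\sigma)*b$ define surjective antihomomorphisms
$\chi:\Gamma_\alpha\to G$ and $\psi:\Gamma_\beta\to H$. By the display, $S$ is
the image of $\Gamma_\alpha\cap\Gamma_\beta$ under $(\chi,\psi)$, hence a
subgroup. Since $\beta\in\aeq\alpha$, the index of
$\Gamma_\alpha\cap\Gamma_\beta$ in $\Gamma_\alpha$ is finite. So the projection
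of $S$ has finite index in $G$.

Next, $\beta\in\aeq a$ gives $\SU{b/a}\leq\SU{b/\beta}=\dim H<\omega$. By
Proposition~\ref{P:real}, $b\in\acl{aP}$. If $(1,h)\in S$, then $h*b$ is one of
the finitely many conjugates of $b$ over $aP$. As the action is free, there are
finitely many such $h$.

Thus $S$ is a homogeny. The last assertion follows by symmetry.
\end{proof}

\section{Geometric Rank and Forking}
In this section, we define a rank $\rho$ without reference to Pillay form. We
show that it characterizes forking, and that it equals the geometric rank.

\begin{defi}
A \textbf{representative} of a tuple $e$ from $(M,P)\eq$ is a real tuple $a$
with $e\in\aeq a$. For such $a$ and for $C\subset(M,P)\eq$, set
\[
\rho(e/C):=\SU{a/C}-\SU{a/eC}\in\Lambda^{\geq0}.
\]
We write $\rho(e)$ for $\rho(e/\emptyset)$.
\end{defi}

Representatives exist, since an imaginary is the class of a real tuple.

\begin{lemma}\label{L:rho}
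The value $\rho(e/C)$ does not depend on the representative. Moreover:
\begin{enumerate}
\item $\rho(ef/C)=\rho(e/fC)+\rho(f/C)$;
\item if $\aeq{eC}=\aeq{fC}$, then $\rho(e/C)=\rho(f/C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a$ and $b$ represent $e$. By Corollary~\ref{C:add}, replacing $a$ by $ab$
adds $\SU{b/aC}$ to the first term and $\SU{b/aeC}$ to the second. These are
equal, because $e\in\aeq a$. So $a$ gives the same value as $ab$, and by
symmetry so does $b$.

For (1) and (2), compute every term with one representative $a$ of $ef$. The sum
in (1) telescopes, and in (2) we have $\SU{a/eC}=\SU{a/fC}$.
\end{proof}

\begin{prop}\label{P:fork}
If $C\subset D\subset(M,P)\eq$, then $\rho(e/D)\leq\rho(e/C)$, with equality if
and only if $e\indP_CD$.
\end{prop}
\begin{proof}
By extension, $e$ has a representative $a$ with $a\indP_{eC}D$. Then
$\SU{a/eC}=\SU{a/eD}$, so
\[
\rho(e/C)-\rho(e/D)=\SU{a/C}-\SU{a/D}.
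\]
This is non-negative, and vanishes exactly when $a\indP_CD$. Now $a\indP_CD$
implies $e\indP_CD$, since $e\in\aeq a$. The converse follows from
$a\indP_{eC}D$ by transitivity.
\end{proof}

\begin{prop}\label{P:equal}
If $e$ is interalgebraic with an imaginary $\alpha=\code{G*a}$ of Pillay form,
then
\[
\rho(e)=\omega\cdot\td{a/P}+\td{a^c}-\dim G.
\]
Hence the geometric rank is well defined, and $\R{e/f}=\rho(e/f)$ for all tuples
$e,f$ from $(M,P)\eq$.
\end{prop}
\begin{proof}
By Lemmas~\ref{L:rho}(2) and~\ref{L:orbit},
$\rho(e)=\rho(\alpha)=\SU a-\dim G$. By Proposition~\ref{P:real},
$\SU a=\omega\cdot\td{a/P}+\td{a^c}$. Every $e$ admits some $\alpha$ by
Fact~\ref{F:Pillay}, and $\rho(e)$ does not depend on it. So $\R e$ is well
defined and equals $\rho(e)$. Finally,
$\R{e/f}=\rho(ef)-\rho(f)=\rho(e/f)$ by Lemma~\ref{L:rho}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}]
By Proposition~\ref{P:equal}, this is Proposition~\ref{P:fork} for $e=e_1$,
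$C=e_2$ and $D=e_2e_3$.
\end{proof}

The rest of the section recovers the further results of \cite{Zhu26a}. For
infinite $C$, Zhu defines $\R{e/C}$ as $\R{e/C_0}$, where $C_0\subset\aeq C$ is
finite and $e\indP_{C_0}C$. By Propositions~\ref{P:fork} and~\ref{P:equal},
this is $\rho(e/\aeq C)=\rho(e/C)$. Thus $\mathrm{gR}=\rho$ over all parameter
sets, and we obtain \cite[Theorem 3.18]{Zhu26a}.

\begin{cor}\label{C:list}
Over arbitrary parameter sets, $\mathrm{gR}$ satisfies Lemma~\ref{L:rho} and
Proposition~\ref{P:fork}. In addition:
\begin{enumerate}
\item it is invariant under automorphisms, and $\R{e/C}=\R{e/\aeq C}$;
\item $\R{e/C}=\SU{e/C}$ when $e$ is real;
\item $\R{e/C}=0$ exactly when $e\in\aeq C$;
\item $\R{e/C}$ is the least value of $\R{e/C_0}$ for finite
$C_0\subset\aeq C$.
\end{enumerate}
\end{cor}
\begin{proof}
Item (1) is inherited from SU-rank. For (2), let $e$ represent itself. For (3),
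apply Proposition~\ref{P:fork} with $D=eC$, noting that $\rho(e/eC)=0$. Item (4)
follows from Proposition~\ref{P:fork} and superstability.
\end{proof}

We turn to the explicit criterion. For $i=1,2,3$, let $e_i=\code{X_i}$ be of
Pillay form, with $X_i=G_i*a_i$. Put $b_2=\B{e_2}$ and $b_{ij}=\B{e_ie_j}$. For
$ij\in\{12,23\}$, fix a non-empty set $X_{ij}\subset X_i\times X_j$, definable
over $E_{ij}=\aeq{e_ie_j}$, whose points all have the same locus over $P$.

The torsors of \cite[Lemma 3.9]{Zhu26a} are such sets, and we recall from there
(see also \cite{Pil07}) why one exists. By $\omega$-stability, we may take for
$X_{ij}$ the realizations of an isolated type over $E_{ij}$. Its image under
the definable map $u\mapsto u^c$ is an $E_{ij}$-definable subset of a power of
$P$. By Fact~\ref{F:pairs}(1) and elimination of imaginaries in ACF, this image
is constructible over the algebraically closed field $b_{ij}$, and so has a point
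in it. As the type is complete over $E_{ij}$, the map is constant.

For $u\in X_{ij}$ we have $e_ie_j\in\deq u$ and $u^c\in E_{ij}$, so
$\B u=b_{ij}$. Likewise $\B y=b_2$ for $y\in X_2$. Let
\[
K:=\{g\in G_2\mid(x,y)\in X_{12}\text{ and }(g*y,z)\in X_{23}
\text{ for some }x,y,z\}.
\]

\begin{prop}[{\cite[Propositions 3.12 and 3.13]{Zhu26a}}]
We have $e_1\indP_{e_2}e_3$, equivalently $\R{e_1/e_2e_3}=\R{e_1/e_2}$, if and
only if
\begin{equation}\tag{$\bigstar$}\label{eq:star}
\left\{\begin{aligned}
\textup{(a)}\;&a_1\ind_{a_2P}a_3;\\
\textup{(b)}\;&b_{12}\ind_{b_2}b_{23};\\
\textup{(c)}\;&\td{g/b_{12}b_{23}}=\dim G_2\text{ for some }g\in K.
\end{aligned}\right.
\end{equation}
\end{prop}
\begin{proof}
First, $e_1\indP_{e_2}e_3$ if and only if $u\indP_{e_2}v$ for some
$u\in X_{12}$ and $v\in X_{23}$. From left to right, choose
$u\indP_{e_1e_2}e_3$ and then $v\indP_{e_2e_3}u$, and use transitivity. From
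right to left, use $e_1\in\deq u$ and $e_3\in\deq v$.

Now take any $u=(x,y)\in X_{12}$ and $v=(g*y,z)\in X_{23}$. As $e_2\in\deq v$,
we have $u\indP_{e_2}v$ exactly when $\SU{u/e_2}=\SU{u/v}$. By
Corollary~\ref{C:add} and Lemma~\ref{L:orbit},
$\SU{u/e_2}=\SU{x/y}+\dim G_2$. Since the points of each $X_i$ are
$L$-interdefinable over $P$, Proposition~\ref{P:real} gives
\begin{align*}
\SU{u/e_2}&=\omega\cdot\td{a_1/a_2P}+\td{b_{12}/b_2}+\dim G_2,\\
\SU{u/v}&=\omega\cdot\td{a_1/a_2a_3P}+\td{\B{uv}/b_{23}}.
\end{align*}
The coefficients of $\omega$ agree exactly when (a) holds. Assume (a), so that
$x\ind_{yP}vg$. Since $g\in\dclP{uv}$ and $y\in\dclP{vg}$, Lemma~\ref{L:base}
gives
\[
\B{uv}=\acl{\B u\B{vg}}=\acl{b_{12}b_{23}g}.
\]
Therefore $\SU{u/e_2}-\SU{u/v}$ equals
\[
\bigl(\td{b_{12}/b_2}-\td{b_{12}/b_{23}}\bigr)
+\bigl(\dim G_2-\td{g/b_{12}b_{23}}\bigr).
\]
Both brackets are non-negative, because $b_2\subset b_{23}$ and $G_2$ is defined
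over $b_2$. The first vanishes exactly when (b) holds, and the second exactly
when $g$ witnesses (c). As $u$ and $v$ vary, $g$ ranges over $K$.
\end{proof}

\begin{rmk}
The proofs of Lemma~\ref{L:rho} and Proposition~\ref{P:fork} use nothing specific
to $T_P$ except additivity on real tuples. They apply to any supersimple theory
in which the SU-rank of real tuples over real sets is additive for the natural
sum of ordinals. One replaces $\Lambda$ by the ordered group of formal
differences of ordinals, and passes to imaginary parameters as in
Corollary~\ref{C:add}. No description of the imaginaries is required.
\end{rmk}

\end{document}
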